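# Absence of a Mass Shell in Maxwell-Chern-Simons Planar Quantum Electrodynamics in the $1/N$ Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the timelike behavior of the fermion propagator in planar quantum electrodynamics with a Chern-Simons term, using the full nonlinear Schwinger-Dyson equations at leading order in $1/N$. Numerical work has indicated that this propagator describes a stable particle throughout the $(N,\theta)$-plane. We prove that it does not. In Landau gauge, for every $N$ and $\theta$, every massive solution is analytic along the entire timelike axis, and both of its Schwinger functions change sign infinitely often. The same holds in a class of nonlocal gauges whose infrared parameter satisfies $0\le\xi<2$. At large $N$ we construct a solution for which the bound $\xi=2$ is sharp. Below this value the solution has complex singularities exponentially close to the timelike axis, while at and above it there is a real singularity.

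## I. Introduction

Quantum electrodynamics in 2+1 dimensions (QED$_3$) is a standard testing ground for ideas about mass generation and confinement. With $N$ fermion families, its gap equation at leading order in $1/N$ generates a mass below a critical $N$ [1]. Kondo and Maris found that a Chern-Simons (CS) term with coefficient $\theta$ makes this transition first order [2].

Confinement is usually probed through the analytic structure of the propagator. For ladder QED$_4$, where the gap equation reduces to a differential equation, Fukuda and Kugo observed that the mass shell can disappear [3], and Atkinson and Blatt found complex branch points [4]. Similar behavior has been seen numerically in quenched QED$_3$, without [5,6] and with [7] a CS term.

The $1/N$ approximation was thought to be different, because it screens the confining potential. For $\theta=0$ and without wavefunction renormalization, Maris saw no oscillation of the Schwinger function [5]. He did find singularities slightly off the timelike axis, and regarded their displacement as a possible artifact of the truncation. Hofmann, Raya and Sánchez Madrigal then solved the coupled Landau-gauge equations with a CS term [8]. They fitted the Schwinger functions to those of a free fermion and concluded that positivity holds for all $N$ and $\theta$.

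Here we settle the question analytically for the coupled equations, and reach the opposite conclusion. We make no approximation to the kernel, and the argument covers every massive branch on both sides of the chiral transition. The mechanism is the repulsion from the mass shell of Ref. [3], which we establish for a system that does not reduce to a differential equation. It operates below the gauge parameter $\xi=2$. This value is known from perturbative and eikonal studies as the planar analogue of the Yennie gauge [9,10].

Section II defines the model. In Sec. III we continue the gap equation to timelike momenta and exclude a mass shell. Section IV treats the Schwinger functions and the gauge dependence, and Sec. V contains our conclusions.

## II. The model

A four-component fermion splits into two two-component species. At leading order in $1/N$ they obey independent gap equations which differ only in the sign of $\theta$, so it suffices to treat one species with $\theta$ real. We take $\gamma_\mu\gamma_\nu=\delta_{\mu\nu}+i\epsilon_{\mu\nu\rho}\gamma_\rho$ and write

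$$S^{-1}=i\gamma\cdot p\,A+B=i\gamma\cdot p+\Sigma,\qquad S=\sigma_S-i\gamma\cdot p\,\sigma_V .$$

With $\alpha=Ne^2/8$, the photon propagator is

$$D_{\mu\nu}=\frac{\varphi}{|q|}\Big(\delta_{\mu\nu}-\frac{q_\mu q_\nu}{q^2}\Big)+\frac{\psi}{|q|}\frac{q_\mu q_\nu}{q^2}-\frac{\chi}{q^2}\,\epsilon_{\mu\nu\rho}q_\rho ,\tag{1}$$

where $\varphi,\psi,\chi$ are functions of $|q|$, and

$$\varphi(q)=\frac{q+\alpha}{(q+\alpha)^2+\theta^2},\qquad \chi(q)=\frac{\theta}{(q+\alpha)^2+\theta^2}.$$

From now on we use units with $\alpha=1$, and set $\lambda=e^2/4\pi^2=2/(\pi^2N)$.

The gauge function $\psi$ may be any function that is real for real $q$, and holomorphic and $O(1/(1+|q|))$ for ${\rm Re}\,q>-1/2$. We put

$$\varphi_0=\varphi(0),\qquad\chi_0=\chi(0),\qquad \xi=\psi(0)/\varphi_0 .$$

Landau gauge is $\psi=0$. The gauge of Ref. [2], which removes the parity-even contribution to $A-1$, is $\psi=2\varphi-4q^{-3}\int_0^q x^2\varphi(x)\,dx$. It has $\xi=2/3$.

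With a bare vertex and a possible bare mass $m_0$, the gap equation is

$$\Sigma(p)=m_0+\frac{\lambda}{2\pi}\int d^3k\;\mathcal K(k-p)\,S(k),\tag{2}$$

with the angular integration performed first. The kernel $\mathcal K(q)X=\gamma_\mu X\gamma_\nu D_{\mu\nu}(q)$ acts on $X=s-i\gamma\cdot v$ as

$$\mathcal K(q)X=\frac{(2\varphi+\psi)s+i\psi\,\gamma\cdot v}{|q|}+\frac{2i(\varphi-\psi)(v\cdot q)\,\gamma\cdot q}{|q|^3}+\frac{2\chi}{q^2}\big(v\cdot q-i\varsigma s\,\gamma\cdot q\big).\tag{3}$$

The Dirac algebra gives $\varsigma=+1$, in agreement with Ref. [2]. The equations as printed in Ref. [8] correspond to $\varsigma=-1$, so we carry this sign along.

We call a solution **massive** if $A$ and $B$ are real, $\Sigma$ is bounded and continuous on $\mathbb R^3$, and $i\gamma\cdot p+\Sigma$ is invertible for all real $p$. Then $B(0)\neq0$, $S=O(1/(1+|p|))$, and $\sigma_{S,V}=O(p^{-2})$ at infinity. No assumption is made about signs, monotonicity or complex momenta.

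Replacing $|q|$ by $\sqrt{q^2}$ makes $\mathcal K$ holomorphic for $|{\rm Im}\,q|<|{\rm Re}\,q|$. On the smaller cone $\mathcal C=\{2|{\rm Im}\,q|\le|{\rm Re}\,q|\}$, with $r=|{\rm Re}\,q|$,

$$\|\mathcal K\|\le\frac{C}{r(1+r)},\qquad\|\nabla\mathcal K\|\le\frac{C}{r^2(1+r)} .\tag{4}$$

For complex $p$ and $\Lambda\ge4|p|$, the region $|k|>\Lambda$ therefore contributes to Eq. (2) the amount

$$2\lambda\int_\Lambda^\infty\big[(2\varphi+\psi)k\sigma_S+2\chi k^2\sigma_V\big]dk+O\Big(\lambda|p|\int_\Lambda^\infty\frac{\|S(k)\|}{1+k}\,dk\Big).\tag{5}$$

The first term is the value at $p=0$.

## III. Gap equation

### A. Analyticity near the Euclidean axis

We first show that a massive solution has two properties.

**(a)** $A$ and $B$ are even holomorphic functions of the scalar variable $p$ near $p=0$.

**(b)** For some $L$, the functions $\sigma_{S,V}$ are holomorphic and $O(1/|p|)$ in the sector ${\rm Re}\,p\ge L$, $|{\rm Im}\,p|<{\rm Re}\,p/4$.

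We adapt a method of Hopf [11]. Fix a real ball with center $p_0$ and radius $\rho$, and consider the convex domain

$$\mathcal D=\{p\in\mathbb C^3:\ 2|{\rm Im}\,p|+|{\rm Re}\,p-p_0|<\rho\}.$$

If $p\in\mathcal D$ and the real point $k$ lies outside the ball, then $k-p\in\mathcal C$. Hence $m_0$ plus the exterior part of the integral (2) is a holomorphic function $\Sigma_{\rm ext}(p)$ on $\mathcal D$.

Inside the ball put $k=p+tq_n$, where $q_n=p_0+\rho n-p$ and $n$ is a unit vector. The interior part is then $TS$, with

$$(TX)(p)=\frac{\lambda\rho^2}{2\pi}\int dn\int_0^1dt\;t^2\,(n\cdot q_n)\,\mathcal K(tq_n)\,X(p+tq_n).$$

This operator acts on bounded continuous functions on the ball, and also on bounded holomorphic functions on $\mathcal D$. By Eq. (4), its norm is at most $C\min(\rho^2,\rho)$ in both spaces. On the ball, $S$ is a fixed point of

$$X\mapsto(i\gamma\cdot p+\Sigma_{\rm ext}+TX)^{-1}.\tag{6}$$

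For (a), take $p_0=0$. Equations (4) and (5) give $\Sigma_{\rm ext}=B(0)+O(\rho)$ on $\mathcal D$. For small $\rho$, the map (6) is thus a contraction of the set $\|X\|\le2/|B(0)|$ in both spaces. By uniqueness, $S$ is the restriction of the holomorphic fixed point.

For (b), take $\rho=|p_0|/2$ large. Then $\mathcal D\subset\mathcal C$, so $(\gamma\cdot p)^{-1}=O(1/\rho)$. Moreover, $\Sigma_{\rm ext}=O(1)$. Indeed, the region $|k|>6|p_0|$ is controlled by Eq. (5), and the rest by

$$\int_{|k|<6|p_0|}\frac{d^3k}{|k|\,|k-{\rm Re}\,p|^2}=O(1).$$

For a suitable $C_1$, the map (6) preserves the set $\|X\|\le C_1/\rho$, which contains $S$. Its Lipschitz constant there is $O(1/\rho)$, and (b) follows in the same way as (a).

### B. Continuation to timelike momenta

Using $q=|k-p|$ as the angular variable, Eq. (2) becomes

$$p(B-m_0)=\lambda\mathcal L[U_B],\qquad p^3(A-1)=\lambda\mathcal L[U_A],\qquad \mathcal L[U]=\int_0^\infty k\,dk\int_{|k-p|}^{k+p}U\,dq .$$

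With $w=k^2-p^2$, the functions $\sigma_{S,V}$ evaluated at $k$, and $\varphi,\psi,\chi$ evaluated at $q$, the integrands are

$$\begin{aligned}
U_B&=(2\varphi+\psi)\,\sigma_S+\chi\Big(\frac wq+q\Big)\sigma_V,\\
U_A&=\frac12\Big[(\varphi-\psi)\frac{w^2}{q^2}+\psi(k^2+p^2)-\varphi q^2\Big]\sigma_V-\varsigma\chi\Big(\frac wq-q\Big)\sigma_S .
\end{aligned}\tag{7}$$

Let $\Phi(q)$ be a primitive of $U$ in the right half of the $q$-plane. Take $\delta$ smaller than the radius of analyticity in (a). Since $U$ is even in $k$, for $0<p<\delta$ the part $k<\delta$ of $\mathcal L[U]$ equals

$$-\int_{-\delta}^{p}k\,\Phi(p-k)\,dk-\int_p^\delta k\,\Phi(k-p)\,dk .$$

The factors of $w$ keep $\Phi$ bounded at $k=p$. This expression is therefore holomorphic for $|p|<\delta$, as is the part $k>\delta$.

Now set $p=iE$ with $0<E<\delta$, and deform both paths so that they pass through $k=0$. On the imaginary segments write $k=iE'$ and $\omega=E-E'$. The result is

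$$\mathcal L[U]=\mathcal L_0[U]+2i\int_0^EE'\langle U\rangle\,dE',\tag{8}$$

$$\mathcal L_0[U]=\int_0^\infty k\,dk\int_{k-iE}^{k+iE}U\,dq,\qquad\langle f\rangle=\frac1{2i}\int_{-i\omega}^{i\omega}f\,dq,$$

where all $q$-paths pass to the right of the origin.

The eigenvalues of $S^{-1}$ at $p=iE$, and their reciprocals, are

$$y_\pm(E)=B\mp EA,\qquad g_\pm=1/y_\pm .$$

These signs do not label the species. At $k=iE'$ we have $\sigma_S=(g_++g_-)/2$ and $E'\sigma_V=(g_+-g_-)/2$. Equation (8) then gives a Volterra system,

$$y_a(E)=F_a(E)+\sum_{b=\pm}\int_0^EK_{ab}(E,E-E')\,g_b(E')\,dE' .\tag{9}$$

*The inhomogeneous term.* It involves only Euclidean data:

$$F_\pm=m_0\mp E+\lambda\big(p^{-1}\mathcal L_0[U_B]\pm ip^{-2}\mathcal L_0[U_A]\big)_{p=iE}.$$

It is real for real $E$, and holomorphic for ${\rm Re}\,E>0$, $|{\rm Im}\,E|<1/4$. Away from the edge ${\rm Re}\,E=0$ it grows at most polynomially. To see this, split the $k$-integral at $4|E|$. The outer part is the continuation estimated in Eq. (5). In the inner part the $q$-path can be kept away from the origin, and $U$ is polynomially bounded. Cauchy's estimate then gives a polynomial bound on $F'$ as well.

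*The kernel.* The integrand in Eq. (9) is

$$2\lambda E'\big(\langle U_B\rangle/E\pm\langle U_A\rangle/E^2\big),$$

in which $w=\omega(2E-\omega)$ and $k^2+p^2=-E^2-(E-\omega)^2$. For $f$ regular at the origin,

$$\langle f\rangle=f(0)\omega+O(\omega^3),\quad\langle f/q\rangle=\tfrac\pi2f(0)+O(\omega),\quad\langle f/q^2\rangle=\frac{f(0)}\omega+O(1),$$

while $\langle qf\rangle$ and $\langle q^2f\rangle$ are $O(\omega^3)$. Substitution in Eq. (7) yields

$$K(E,\omega)=\lambda\sum_{j=0}^2\frac{\kappa_j(\omega)}{E^j},\qquad\kappa_j=O(\omega^{j+1}).\tag{10}$$

The matrices $\kappa_j$ are holomorphic for $|{\rm Im}\,\omega|<1/2$. For real $\omega$ they are real, and both $\kappa_j$ and $\kappa_j'$ are polynomially bounded.

To first order in $\omega$,

$$\begin{aligned}
E'\langle U_B\rangle/E&\simeq\omega\big[(2+\xi)\varphi_0\,\sigma_S+\pi\chi_0\,E'\sigma_V\big],\\
E'\langle U_A\rangle/E^2&\simeq\omega\big[(2-3\xi)\varphi_0\,E'\sigma_V-\varsigma\pi\chi_0\,\sigma_S\big].
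\end{aligned}$$

Hence $K_{ab}=c_{ab}\,\omega+O(\omega^2)$, with

$$\begin{aligned}
c_{\pm\pm}&=\lambda\big[2(2-\xi)\varphi_0\pm(1-\varsigma)\pi\chi_0\big],\\
c_{\pm\mp}&=\lambda\big[4\xi\varphi_0\mp(1+\varsigma)\pi\chi_0\big].
\end{aligned}\tag{11}$$

*Continuation of solutions.* Equation (9) continues the solution analytically for as long as $y_\pm$ stay finite and nonzero. At the end point $E_1$ of a path, absorb the integral up to $E_1$ into $F$. The remaining integral, from $E_1$ to $E$, defines a contraction on holomorphic functions in a small disk. Its fixed point agrees with the solution already obtained, by uniqueness.

### C. Absence of a mass shell

We assume one of the following:

$$\varsigma=+1,\ \ 0\le\xi<2,\ \ \theta\text{ arbitrary};\qquad\text{or}\qquad\varsigma=-1,\ \ \xi=0,\ \ |\theta|<2\alpha/\pi .\tag{12}$$

The second alternative covers the printed equations of Ref. [8] for $|\theta|<Ne^2/4\pi$. In either case, both diagonal entries in Eq. (11) are positive, and at least one off-diagonal entry is nonnegative.

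**Result 1.** *Assume (12), and let $N>0$ and $m_0$ be arbitrary. For every massive solution, $A$ and $B$ continue analytically to a neighborhood of the whole timelike axis, and*

$$B(iE)^2>E^2A(iE)^2\qquad\text{for all real }E .$$

*Moreover, there are constants $C,\beta$ such that*

$$\int_0^E(|g_+|+|g_-|)\,dE'\le Ce^{\beta E}.\tag{13}$$

*Proof.* Replacing $(y,F)$ by $(-y,-F)$ if necessary, we may take $y_\pm(0)>0$. Let $[0,E_1)$ be the maximal interval on which $y_\pm$ are analytic and positive. Fix a small $E_0>0$, and absorb the integral over $[0,E_0]$ into $F$. Define

$$I_a=\int_{E_0}^Eg_a\,dE',\qquad H=(1+E)^\nu+\int_{E_0}^E(1+E-E')^\nu\,(I_++I_-)(E')\,dE' .$$

Both are increasing functions of $E$. For sufficiently large $\nu$, Eq. (10) gives $(\partial_E+\partial_\omega)K_{ab}=c_{ab}+O(\omega(1+\omega)^\nu)$, uniformly for $E\ge E_0$. Differentiating Eq. (9) and integrating the remainder by parts, we obtain

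$$y_a'=\sum_bc_{ab}I_b+O(H).\tag{14}$$

The main step is a barrier estimate. Suppose that $y_a'\ge cI_a-CH$ with $c>0$. Since $(\ln y_a)'=y_a'I_a'$ and $H$ increases,

$$\ln\frac{y_a(E)}{y_a(E_0)}\ \ge\ \frac c2I_a^2-CHI_a\ \ge\ -\frac{C^2H^2}{2c}.\tag{15}$$

Wherever $I_a\ge2CH/c$, the first inequality implies $I_a'\le1/y_a(E_0)$. Integrating from the last point at which $I_a\le2CH/c$ gives

$$I_a\le\frac{2CH}c+\frac{E-E_0}{y_a(E_0)}=O(H).$$

Choose $a\neq b$ so that $c_{ab}\ge0$. By Eq. (14), the barrier estimate applies to $y_a$, so $I_a=O(H)$. The term $c_{ba}I_a$ in $y_b'$ is then $O(H)$, and the estimate applies to $y_b$ too.

Thus $I_++I_-\le CH$, which is a linear Volterra inequality. Multiply it by $e^{-\beta E}$, with $\beta$ so large that $C\int_0^\infty(1+\omega)^\nu e^{-\beta\omega}d\omega\le1/2$. This gives (13) on $[0,E_1)$.

If $E_1$ were finite, $H$ would be bounded. By Eqs. (14) and (15), $y_\pm$ would have finite positive limits at $E_1$, and the solution would continue past it. Hence $E_1=\infty$. Finally, $y_+y_-=B^2-E^2A^2$, and $A,B$ are even. ∎

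## IV. Confinement

### A. Schwinger functions

The tests of Ref. [8] use the spatially averaged Schwinger functions

$$\Delta(t)=\int\frac{dp}{2\pi}\,e^{ipt}\sigma_S(p),\qquad\Omega(t)=\int\frac{dp}{2\pi}\,e^{ipt}\sigma_V(p).$$

Reflection positivity requires $\Omega\ge0$. For a free massive fermion, $\Delta$ also has a fixed sign.

**Result 2.** *Under the hypotheses of Result 1, each of $\Delta$ and $\Omega$ takes both signs on every half-line $t>t_0$. Neither $\sigma_S$ nor $\sigma_V$ has a representation $\int_0^\infty d\varrho(x)/(p^2+x)$, even with a signed measure satisfying $\int d|\varrho|/(1+x)<\infty$.*

We use the following classical theorem [12]. Suppose the Fourier transform of a finite positive measure is analytic near the origin. Then it is analytic, and given by its Fourier integral, in a horizontal strip. Any finite, purely imaginary boundary point of this strip is a singular point.

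*Proof.* Suppose that $\eta\Delta(t)\ge0$ for $t>t_0>0$, where $\eta=\pm1$. Put

$$f(p)=\eta\Big[\sigma_S(p)-\int_{-t_0}^{t_0}\Delta(t)e^{-ipt}dt\Big].$$

This is the Fourier transform of the positive measure $\eta\Delta\,dt$ restricted to $|t|>t_0$. The measure is finite, as one sees by integrating it against widening Gaussians and using the continuity of $f$ at zero.

By Result 1, $f$ is analytic along the entire imaginary axis. The strip in the theorem is therefore the whole plane, and

$$f(iE)=2\int_{t_0}^\infty\eta\Delta(t)\cosh(Et)\,dt\qquad\text{for all real }E .$$

If $\Delta$ were nonzero at some $t>\max(t_0,\beta)$, then $\sigma_S(iE)$ would grow faster than Eq. (13) permits. So $\Delta$ vanishes for large $t$.

On the other hand, property (b) allows us to rotate the tail $p>L$ of $\int_0^\infty e^{ipt}\sigma_S\,dp$ into the upper half-plane. This shows that $\Delta$ is real analytic for $t>0$. Hence $\Delta\equiv0$, which contradicts $\sigma_S(0)=1/B(0)$.

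The same argument applies to $\Omega$, since $|\sigma_V(iE)|\le(|g_+|+|g_-|)/2E$ and $p^2\sigma_V\to1$ at infinity.

For the last assertion, a spectral representation would have no discontinuity across the timelike axis, by Result 1. It would have no atom at $x=0$, by (a). Stieltjes inversion then gives $\varrho=0$, which is impossible. ∎

### B. Large $N$ and gauge dependence

Now let $N\to\infty$ with $\theta/\alpha$ and $\psi$ fixed. We take $m_0=0$, $\varsigma=+1$ and $\theta>0$. Negative $\theta$ follows by reversing the sign of $B$. Define

$$\varepsilon=\lambda\ln\frac1\lambda,\qquad c=c_{++}=\frac{4(2-\xi)}{\pi^2N(1+\theta^2/\alpha^2)} .$$

**Result 3.** *For sufficiently large $N$ there is a massive solution with*

$$m\equiv B(0)=\frac{e^2}{\pi^2}\arctan\frac\theta\alpha\;\big[1+O(\varepsilon)\big].$$

*(i) If $\xi<2$, its propagator has a conjugate pair of singularities $E_*,\bar E_*$, which are not poles, with*

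$${\rm Re}\,E_*=m[1+o(1)],\qquad{\rm Im}\,E_*=m\exp\Big[-\frac{\pi^2N(1+\theta^2/\alpha^2)}{8(2-\xi)}\big(1+o(1)\big)\Big].\tag{16}$$

*(ii) If $\xi\ge2$, it has a real singularity at $E_1=m[1+o(1)]$. As $E\uparrow E_1$,*

$$g_+\sim\frac{Z}{E_1-E}\quad(\xi=2),\qquad g_+\sim\frac1{(E_1-E)\sqrt{2|c|\ln\frac m{E_1-E}}}\quad(\xi>2),$$

*where $Z=1+O(\varepsilon)$.*

All constants in the proof are independent of $N$.

*Step 1: existence.* Put $\mu=4\lambda\int_0^\infty\chi\,dq=4\lambda\arctan\theta$ and $W(p)=|p|/\sqrt{1+|p|}$. For continuous $\Sigma$ with real $A$ and $B$, define

$$\|\Sigma\|_0=|\Sigma(0)|/\mu,\qquad\|\Sigma\|_1=\sup_p\|\Sigma(p)-\Sigma(0)\|/W(p).$$

On the set where $\|\Sigma-\mu\|_0\le1/4$ and $\|\Sigma\|_1\le1/4$, the propagator and its differences obey

$$\|S(k)\|\le\frac C{\mu+k},\qquad\|\delta S(k)\|\le C\,\frac{\mu\|\delta\Sigma\|_0+W\|\delta\Sigma\|_1}{(\mu+k)^2}.$$

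Splitting the integral at $|k|=4|p|$ and using Eq. (4), we find

$$\int d^3k\,\frac{\|\mathcal K(k-p)-\mathcal K(k)\|}{\mu+|k|}\le C\,W(p)\ln\frac1\mu .$$

The right-hand side $\mathcal T\Sigma$ of Eq. (2) therefore satisfies

$$\|\delta\mathcal T\Sigma\|_0\le C\varepsilon\|\delta\Sigma\|_0+C\|\delta\Sigma\|_1,\qquad\|\delta\mathcal T\Sigma\|_1\le C\varepsilon\big(\|\delta\Sigma\|_0+\|\delta\Sigma\|_1\big).$$

For the constant function $\Sigma=\mu$, the last integral estimate and Eq. (5) at $p=\Lambda=0$ give $\|\mathcal T\mu-\mu\|_0+\|\mathcal T\mu\|_1=O(\varepsilon)$.

In the norm $\sqrt\varepsilon\|\cdot\|_0+\|\cdot\|_1$, the map $\mathcal T$ thus has Lipschitz constant $O(\sqrt\varepsilon)$. It preserves a ball of radius $O(\varepsilon)$ about $\mu$. Substituting the fixed point back into the inequalities gives

$$m=\mu[1+O(\varepsilon)],\qquad\|\Sigma(p)-m\|\le C\varepsilon W(p).\tag{17}$$

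In particular $\sigma_S=O(k^{-3/2})$ at infinity, so the estimates used for $\Sigma_{\rm ext}$ in (b) show that $\Sigma$ is bounded. The solution is massive.

*Step 2: the timelike axis.* For $|E|\le3m$ and $|\arg E|\le\pi/4$ we have

$$F_\pm=m\mp E+O(\varepsilon|E|).\tag{18}$$

Indeed, by Eq. (5), the region $k>4|E|$ differs from its value at $p=0$ by $O(\varepsilon|E|)$. For $k<4|E|$, choose $q$-paths on which $|q|$ is comparable to $|E|$. There $U_B=O(1/m)$ and $U_A=O(|E|/m)$. This region contributes $O(\lambda|E|^2/m)$ to $F_\pm$, and the same order to $\Sigma(0)$.

For $0\le\omega\le E\le2m$, Eq. (10) gives $K=O(\lambda\omega)$ and $(\partial_E+\partial_\omega)K_{ab}=c_{ab}+O(\lambda\omega/E)$. We now measure $I_a$ from $E=0$, and set

$$J=\frac1E\int_0^E(E-E')(g_++g_-)\,dE' .$$

Let $[0,E_1)$ be the maximal interval on which

$$E<2m,\qquad y_->m/2,\qquad J<\lambda^{-1/2},\qquad y_+>0,\qquad y_+'<0 .$$

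On it $I_-\le4$. Write $I=I_+$ and $\zeta=\varepsilon+\lambda\sup J=O(\sqrt\lambda)$. Equations (9) and (18), with Cauchy's estimate for $F'$, give

$$y_-=m+E+O(\zeta m),\qquad y_+'=-1+cI+O(\zeta).\tag{19}$$

Use $I$ as the independent variable. Then $dE/dI=y_+$ and $d\ln y_+/dI=y_+'$, so

$$\ln(y_+/m)=-I+\tfrac12cI^2+O(\zeta I).\tag{20}$$

The condition $y_+'<0$ forces $cI\le1+O(\zeta)$, and hence $y_+\le me^{-I/3}$. It follows that $E-E'\le3me^{-I(E')/3}$. For $I>1$, Eq. (20) also bounds $E/m$ from below. Together these give $J=O(1)$ for $I>1$, while for $I\le1$ we have $J\le5$ directly. Thus $\zeta=O(\varepsilon)$.

Dominated convergence in $E=\int y_+\,dI$ shows that $E\le m[1+o(1)]$, and that $E/m\to1$ if $I\to\infty$ and $\lambda\to0$. None of the first three conditions can therefore fail. The interval ends either with $y_+'=0$, or with $I\to\infty$ and $y_+\to0$.

If $c\le0$, Eq. (19) excludes the first possibility, so $y_+\to0$ at $E_1=m[1+o(1)]$.

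- For $c<0$, Eqs. (19) and (20) give $y_+'\sim-\sqrt{2|c|\ln(m/y_+)}$. This integrates to the form stated in (ii).
- For $c=0$, we have $y_+(E')\ge(E_1-E')/2$. The product $\omega g_+$ in the derivative of Eq. (9) is then bounded, so $y_+'$ has a limit $-1+O(\varepsilon)$.

This proves (ii).

If $c>0$, then $I$ is bounded, and the interval ends at a turning point $E_1=m[1+o(1)]$. There

$$y_+'=0,\qquad cI_1=1+O(\varepsilon),\qquad y_1\equiv y_+(E_1)=m\,e^{-[1+O(\varepsilon)]/2c}.$$

*Step 3: the complex singularity.* Continue from $E_1$ along the curve $dE/d\tau=iy_+$, on which $I=I_1+i\tau$. Put $\ell=2y_1\sqrt{\pi/2c}$, and note that $\ell/m$ is exponentially small in $N$. We proceed for as long as the curve is shorter than $\ell$ and $|y_-|>m$.

In this region $F''=O(\varepsilon/m)$ and $(\partial_E+\partial_\omega)^2K=O(\lambda/m)$. Along the whole contour, $\int|g_+|\,|dE|=I_1+\tau$. Differentiating Eq. (9), we obtain

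$$y_+''=\frac c{y_+}+O\Big(\frac{1+\tau}m\Big),\qquad y_-'=O(1+\tau).$$

Integration gives $y_+'=ic\tau+O((1+\tau)\ell/m)$. Since $d\ln y_+/d\tau=iy_+'$,

$$y_+=y_1\exp\big[-\tfrac12c\tau^2+o(1)(1+c\tau^2)\big].$$

The length of the curve is thus at most $\ell[1+o(1)]/2$, and $y_-$ changes by $o(m)$. Neither restriction is ever reached, so the curve exists for all $\tau$. It converges to

$$E_*=E_1+i\int_0^\infty y_+\,d\tau=E_1+iy_1\sqrt{\pi/2c}\;[1+o(1)].$$

At $E_*$ we have $y_+\to0$ and $|y_+'|\to\infty$. The propagator is therefore singular there, and the singularity is not a pole. Reality on the timelike axis gives the conjugate point, and Eq. (16) follows. ∎

Equation (17) also shows why a free-fermion fit can appear accurate. It implies $\|S-(i\gamma\cdot p+m)^{-1}\|\le C\varepsilon W/(m+p)^2$, and hence

$$\sup_t\Big|\Delta(t)-\tfrac12e^{-m|t|}\Big|=O\Big(\frac{\ln^2N}N\Big).$$

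The fit used in Ref. [8] is thus uniformly accurate at large $N$, even though $\Delta$ changes sign infinitely often.

## V. Concluding Remarks

We have shown that, in Landau gauge, the leading $1/N$ gap equation of Maxwell-Chern-Simons QED$_3$ admits no massive solution with a mass shell, for any $N$ or $\theta$. Every massive solution violates reflection positivity and has no spectral representation. The exponential fits of Ref. [8] therefore cannot hold at large times. The small imaginary parts found in Ref. [5] for a simplified equation have an exact counterpart in the coupled system, where Eq. (16) gives their size at large $N$.

These results do not mean that charges are confined. The photon propagator (1) behaves as $1/|q|$ in the infrared, so the static potential is screened. Furthermore, by Result 3, a real singularity returns at large $N$ when the gauge parameter reaches $\xi=2$. In this truncation the absence of a mass shell depends on the gauge, and it is not a valid criterion for confinement.

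Results 1 and 2 apply to every massive solution at every $N$, but we have constructed solutions only at large $N$. At small $N$ and small $\theta$ their existence, like the first-order transition, rests on the numerical and approximate analytical studies of Refs. [2,8]. We have not shown that the singularities (16) dominate $\Delta(t)$ at large times, nor determined the sign of $\Delta$ for $\xi\ge2$. Vertex corrections and the effect of the dynamical mass on the vacuum polarization would change the coefficients (11) or the form of the kernel, and remain to be studied.
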